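\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tel}{\mathsf{Tel}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ret}{\operatorname{ret}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Homotopy types of mapping stacks with non-proper source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable group $\Gamma$ act freely, with finite dynamic asymptotic dimension, on a finite dimensional compact metrizable space $S$, and let $G$ be a compact connected Lie group. We determine the weak homotopy type of the mapping stack $\Map([S/\Gamma],\cB G)$. It is that of the union of those components of $\Map(E\Gamma\times_\Gamma S,BG)$ on which the real characteristic classes vanish along the orbits. Equivalently, the space of leafwise flat structures on a $G$-bundle is either empty or weakly contractible, and a linear condition decides which. For badly approximable linear foliations of tori we prove a sharp H\"older version. It shows, for instance, that Bott's vanishing theorem for $SU(2)$-bundles on a foliated $4$-torus holds above the exponent $1/3$ and fails at $1/3$.
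\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Y$ and $\X$ be topological stacks with classifying spaces $Y$ and $X$. Noohi \cite{No} proved that $\Map(\Y,\X)$ has a weak homotopy type whenever $\Y$ has a locally compact presentation, and that this is the homotopy type of $\Map(\Y,X)$ when $\Y$ is a paracompact space. He also observed that the source cannot in general be replaced by $Y$ (\cite{No}, Remark 6.8). So for the orbit stack of a dynamical system, or the leaf stack of a foliation, the homotopy type exists but is not identified. In this paper we compute it for a large class of such sources, when $\X=\cB G$ and $G$ is a compact connected Lie group. For these sources, homotopy invariance turns out to fail only on $\pi_0$.

Our sources are the stacks $\Y=[S/\Gamma]$, where $S$ is a finite dimensional compact metrizable space and $\Gamma$ is a countable group acting freely with finite dynamic asymptotic dimension \cite{GWY}. We call such actions {\em admissible}; see \S\ref{SS:towers}. They include all free actions of finitely generated nilpotent groups on such spaces (\cite{SWZ}; \cite{Ke}, \S4), and hence linear foliations of tori by planes. They also include all free Cantor actions of polycyclic groups and of the lamplighter group \cite{CJMST}.

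The classifying space of $\Y$ is the Borel construction $S_\Gamma$, which is laminated by copies of $E\Gamma$. A point of $\Map(\Y,\cB G)$ is a $\Gamma$-equivariant $G$-bundle on $S$, or, what is the same, a $G$-bundle on $S_\Gamma$ with a flat structure along the leaves. Comparing $\Map(\Y,\cB G)$ with $\Map(S_\Gamma,BG)$ thus means comparing the solutions of a nonlinear equation with the bundles that carry them.

For proper sources, comparisons of this kind belong to equivariant homotopy theory \cite{GeHe}. For instance, Rezk \cite{Re} obtains a weak equivalence when $\Y=\cB H$, with $H$ a compact Lie group, and the identity component of $G$ is a torus. When $\Y$ is the classifying stack of a surface group, Yang--Mills theory \cite{AtBo} gives a comparison in a finite range of degrees. When $G$ is a torus, our problem is linear, like the lifting problem of Hattori and Yoshida \cite{HaYo}. We know of no earlier result like the following for non-abelian $G$, even when $\Gamma=\Z^2$.

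\begin{thm}\label{T:1}
Let $\Gamma$ act admissibly on $S$, and let $G$ be a compact connected Lie group. Then the comparison map from the homotopy type of $\Map([S/\Gamma],\cB G)$ to $\Map(S_\Gamma,BG)$ is a weak equivalence onto a union of path components. The component of a bundle $P$ occurs if and only if the leafwise characteristic classes of $P$ vanish in $H^*(\Gamma;C(S,\R))$.
\end{thm}

The leafwise classes are the Chern--Weil classes taken along the leaves (Definition \ref{D:leafwise}). If $G$ is semisimple and $\Gamma$ has cohomological dimension at most $3$, they all vanish, and the comparison map is a weak equivalence. Theorem \ref{T:1} is deduced in \S\ref{S:invariance} from the following $h$-principle.

\begin{thm}\label{T:2}
Under the same hypotheses, a $G$-bundle $P$ on $S_\Gamma$ has a flat structure if and only if its leafwise characteristic classes vanish. For $j\geq1$, every family of flat structures on $P$ parameterized by $\partial D^j$ extends over $D^j$.
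\end{thm}

This is false in the smooth category. There, Bott's argument \cite{Bo} forces further characteristic classes to vanish. In \S\ref{S:tori} we locate the transition between the two regimes. Let $\Z^d$ act on $\T^q=\R^q/\Z^q$ by $x\mapsto x+\lambda\gamma$, where $\lambda\colon\R^d\to\R^q$ is linear. The Borel construction is the torus $M=(\R^d\times\T^q)/\Z^d$, with leaf coordinates $v\in\R^d$ and transverse coordinates $x\in\T^q$. A real cohomology class on $M$ is a constant form. Its {\em component of transverse degree $j$} is the sum of the terms with exactly $j$ factors $dx$. Recall that $\lambda$ is {\em badly approximable} if $\operatorname{dist}(\lambda\gamma,\Z^q)\geq c|\gamma|^{-d/q}$ for some $c>0$ and all $\gamma\in\Z^d\setminus\{0\}$.

\begin{thm}\label{T:3}
Let $\lambda$ be badly approximable, and let $0<\alpha<1$ with $\alpha\leq q/d$. A $G$-bundle on $M$ comes from an equivariant bundle on $\T^q$ with a $C^\alpha$ action if and only if, in each of its real characteristic classes of degree $2l$, the components of transverse degree
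$$j<\frac{2l\alpha}{1+\alpha}$$
vanish. The condition is necessary for every $\lambda$ and every $0<\alpha\leq1$.
\end{thm}

At $\alpha=1$ the condition is Bott's, and as $\alpha\to0$ it becomes that of Theorem \ref{T:2}. For three badly approximable rotations of the circle, every value of $c_2$ is attained by commuting $SU(2)$-cocycles of class $C^{1/3}$, while $c_2=0$ for all those of class $C^\alpha$ with $\alpha>1/3$.

The idea of the proofs is as follows. We replace each leaf by a horoball-like model in which vertical rays converge exponentially. A connection of {\em bounded} curvature on this model has a {\em flat} limit at infinity. So an equation is traded for an inequality, and the inequality is solved by obstruction theory on a finite dimensional nerve.

Several ingredients are borrowed. The obstruction theory (Lemma \ref{L:compress}) is a simple form of Manin's shadowing principle \cite{Ma}, which grew out of \cite{FeWe}, \cite{CDMW} and an argument of Guth. The model for the leaves resembles the horoballs of \cite{GrMa}. Almost equivariant maps to nerves come from \cite{BLR}, \cite{GWY}, and the horizontal slices of our connections are almost flat in the sense of \cite{CGM}. The necessity in Theorem \ref{T:3} is a mollification argument in the spirit of \cite{CET}. For foliations themselves, the disappearance of characteristic class obstructions in low regularity is a theorem of Tsuboi \cite{Ts}.

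\bigskip
\noindent{\bf Conventions.} Spaces are compactly generated and stacks are as in \cite{No}. A {\em compactum} is a compact metrizable space of finite covering dimension. The group $\Gamma$ is countable, $G\subseteq U(r)$ is compact and connected, and ``bundle'' means principal $G$-bundle. Simplices carry the $\ell^1$ metric. The letter $C$ denotes constants that may change from line to line.

\section{Orbit stacks and flat structures}

This section fixes the models we work with and makes the hypothesis on the action precise.

\subsection{Classifying space of an orbit stack}

Let $E$ be Milnor's infinite join of copies of $\Gamma$, with the weak topology. Its vertices are the pairs $(c,g)$ consisting of a {\em color} $c\geq0$ and a {\em label} $g\in\Gamma$. Its simplices are the finite sets of vertices with distinct colors. It is a free contractible $\Gamma$-complex, and the subcomplex $E_k$ on the colors $0,\dots,k$ is $(k-1)$-connected.

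For a $\Gamma$-compactum $X$, put $X_\Gamma=(E\times X)/\Gamma$. Every base extension of $X_\Gamma\to[X/\Gamma]$ to a space is a fiber bundle with fiber $E$, so $X_\Gamma$ is a classifying space for $[X/\Gamma]$. It is the colimit of an increasing sequence of compacta, hence paracompact. We identify bundles on $X_\Gamma$ with equivariant bundles on $E\times X$.

\subsection{Flat structures}

\begin{defn}
Let $A$ be a nonempty $\Gamma$-space and $P$ an equivariant bundle on $A\times X$. A {\bf flat structure} on $P$ is a continuous $\Gamma$-invariant family of $G$-isomorphisms
$$T(a,a',x)\colon P_{a,x}\to P_{a',x}$$
such that $T(a',a'',x)\,T(a,a',x)=T(a,a'',x)$. A {\bf family} of flat structures parameterized by a compactum $D$ is a flat structure on the pullback of $P$ to $A\times(X\times D)$. A {\bf homotopy} is a family parameterized by $[0,1]$.
\end{defn}

Giving $T$ amounts to identifying $P$ with the pullback of an equivariant bundle on $X$. Flat structures pull back along $\Gamma$-maps $A'\times X\to A\times X$ over $X$. If $Z\subseteq X$ is closed and invariant, a flat structure {\em over $Z$} is one on $P|_{A\times Z}$.

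\subsection{Admissible actions}\label{SS:towers}

An {\em open tower} in $X$ is a pair $(U,H)$, with $U\subseteq X$ open and $H\subseteq\Gamma$ finite, such that the sets $tU$, $t\in H$, are disjoint.

\begin{defn}[\cite{Ke}, Definition 4.3]\label{D:tower}
A free action on $X$ has {\bf tower dimension} at most $m$ if, for every finite $\Sigma\subseteq\Gamma$, there are open towers $(U_j,H_j)$ such that:
\begin{itemize}
\item[$\mathbf{1.}$] the sets $tU_j$ with $t\in H_j$ and $\Sigma t\subseteq H_j$ cover $X$;
\item[$\mathbf{2.}$] the towers can be colored by $0,\dots,m$ so that the sets $H_jU_j$ of any one color are disjoint.
\end{itemize}
\end{defn}

For free actions on compacta, the tower dimension is finite exactly when the dynamic asymptotic dimension is (\cite{Ke}, \S5). We use admissibility only in the form of Definition \ref{D:tower}. Towers pull back along equivariant maps. So if the action on $S$ is admissible, then so is the action on $S\times D$, for any compactum $D$ with trivial action.

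\section{Generalities on classifying maps}

In this section we define the leafwise classes and prove the lemma that will produce connections of bounded curvature.

\subsection{A compact model for $BG$}

Let $V=V_N$ be the Stiefel manifold of isometric embeddings $\C^r\to\C^N$, and let $B=V/G$. The $\mathfrak g$-component of $v^*dv$ is a connection $\theta$ on $V\to B$. Choose homogeneous generators of the polynomial ring $\R[\mathfrak g]^G$. Let $\omega_i$ be their Chern--Weil forms on $B$, and let $p_i\geq2$ be the degree of $\omega_i$. All this is compatible with increasing $N$, which we do freely.

The space $BG$ is simply connected and of finite type, and its real cohomology is polynomial on the chosen generators. Also, $V$ is $2(N-r)$-connected. Hence, for $N$ large, $B$ is simply connected and the following holds for $p$ in any prescribed finite range.

\begin{itemize}
\item[$\mathbf{B1.}$] The period map $\pi_p(B)\to\R^{\{i\,:\,p_i=p\}}$ has finite kernel, and its image is a lattice of full rank.
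\end{itemize}

We embed $B$ in a Euclidean space and let $\ret$ be the retraction of a closed tubular neighborhood onto $B$. Two uniformly close maps to $B$ are joined by the {\em short homotopy}, obtained by applying $\ret$ to the linear one. We need two standard estimates. The first is Stokes' theorem for the short homotopy. The second says that holonomy is bounded by curvature times area.

\begin{itemize}
\item[$\mathbf{B2.}$] If two $\Lambda$-Lipschitz maps $\Delta^{p_i}\to B$ are $\varepsilon$-close, the integrals of $\omega_i$ over them differ by at most $C(1+\Lambda)^{p_i}\varepsilon$.
\item[$\mathbf{B3.}$] If a map $[0,1]^2\to B$ is $\Lambda_1$-Lipschitz in one variable and $\Lambda_2$-Lipschitz in the other, the holonomy of $\theta$ around its boundary is within $C\Lambda_1\Lambda_2$ of the identity.
\end{itemize}

Here $G$ has a bi-invariant metric. By ($\mathbf{B3}$), parallel transport along $\Lambda$-Lipschitz paths is continuous for the uniform topology on paths.

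\subsection{Leafwise characteristic classes}

Let $X$ be a $\Gamma$-compactum and $P$ a bundle on $X_\Gamma$, and fix $k>\max p_i$. Since $(E_k\times X)/\Gamma$ is finite dimensional, for $N$ large there is a $\Gamma$-invariant $G$-map $P|_{E_k\times X}\to V$. We call the induced map $f\colon E_k\times X\to B$, together with this lift, a {\em classifying map}. We say that $f$ is {\em regular} if, on each simplex $\sigma$, the maps $f(\cdot,x)|_\sigma$, $x\in X$, have a common Lipschitz constant. Regular homotopies are defined in the same way, using the cells of $[0,1]\times E_k$.

\begin{lem}\label{L:regular}
Every classifying map is homotopic to a regular one. For $N$ large, any two regular classifying maps of $P$ are joined by a regular homotopy of classifying maps.
\end{lem}

\begin{proof}
We work by induction on skeleta, treating one cell in each orbit. Suppose $f$ is regular on $\partial\sigma\times X$. Coning off in the ambient Euclidean space gives a regular extension $f_0$ over $\sigma\times X$. The difference $f-f_0$ vanishes on $\partial\sigma\times X$. So it is uniformly approximated by finite sums $\sum\rho_a(x)h_a(e)$, with $\rho_a$ continuous and $h_a$ Lipschitz and zero on $\partial\sigma$. Add such a sum to $f_0$, apply $\ret$, and extend the short homotopy over the higher cells. The lift to $V$ is carried along by the covering homotopy property.

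Two classifying maps are homotopic because $V$ is highly connected. The same argument, relative to the ends, makes the homotopy regular.
\end{proof}

For $f$ regular and $\sigma$ an oriented $p_i$-simplex of $E_k$, put
$$c_i(f)(\sigma)(x)=\int_\sigma f(\cdot,x)^*\omega_i.$$
This is continuous in $x$ by ($\mathbf{B2}$). So $c_i(f)$ is an equivariant cocycle on $E_k$ with values in $C(X,\R)$. For a regular homotopy $f_t$, Stokes' theorem gives
\begin{equation}\label{E:stokes}
c_i(f_t)-c_i(f_0)=\delta\beta_{i,t},\qquad
\beta_{i,t}(\sigma)(x)=\int_{[0,t]\times\sigma}f_\bullet(\cdot,x)^*\omega_i .
\end{equation}

\begin{defn}\label{D:leafwise}
The {\bf leafwise characteristic classes} of $P$ are the classes $[c_i(f)]\in H^{p_i}(\Gamma;C(X,\R))$.
\end{defn}

By Lemma \ref{L:regular} and (\ref{E:stokes}), they do not depend on $f$, $N$ or $k$.

\begin{lem}\label{L:adapted}
Let $T$ be a flat structure on $P$. Then $P$ has a classifying map $f$ such that:
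\begin{itemize}
\item[$\mathbf{i.}$] one Lipschitz constant serves for all the maps $f(\cdot,x)|_\sigma$;
\item[$\mathbf{ii.}$] parallel transport for $\theta$ along Lipschitz paths in $E_k\times\{x\}$ is $T$;
\item[$\mathbf{iii.}$] $c_i(f)=0$ for all $i$.
\end{itemize}
\end{lem}

We say that such an $f$ is {\em adapted} to $T$.

\begin{proof}
Write $P=E\times Q$, with $Q$ an equivariant bundle on $X$, and choose a $G$-map $\psi\colon Q\to V_{N_0}$. For $e=\sum_c t_c\,(c,g_c)\in E_k$, put $a_c=t_c/(\sum t_{c'}^2)^{1/2}$ and
$$\tilde f(e,y)=\big(a_c\,\psi(g_c^{-1}y)\big)_{c=0}^k\in V_{(k+1)N_0},\qquad y\in Q.$$
This is a $\Gamma$-invariant $G$-map, and it satisfies ($\mathbf{i}$). For fixed $y$, the form $v^*dv$ pulls back to $\sum a_c\,da_c=0$. So $\tilde f(\cdot,y)$ is horizontal, which gives ($\mathbf{ii}$) and ($\mathbf{iii}$).
\end{proof}

\subsection{A compression lemma}

Let $K$ be a $\Delta$-complex, possibly infinite, and let $F\colon K\to B$ be Lipschitz on each simplex. We write $F^*\omega_i$ for the cochain $\sigma\mapsto\int_\sigma F^*\omega_i$. We call $F$ {\em bounded} on a subcomplex if one Lipschitz constant serves for all of its simplices. The next lemma is in substance due to the authors cited in the introduction. We prove it in the form we need.

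\begin{lem}\label{L:compress}
Let $K$ be finite dimensional, and assume $(\mathbf{B1})$ for $p\leq\dim K+1$. Let $F$ be bounded on a subcomplex $L$. Suppose there are real cochains $b_i$, vanishing on $L$, such that the cochains $z_i=F^*\omega_i-\delta b_i$ are bounded. Then $F$ is homotopic relative to $L$ to a map that is bounded on $K$.
\end{lem}

\begin{proof}
All homotopies will be relative to $L$ and Lipschitz on each prism. Whenever we change $F$ by a homotopy $H$, we add to $b_i$ the cochain $\tau\mapsto\int_{[0,1]\times\tau}H^*\omega_i$. By Stokes' theorem, this leaves $z_i$ unchanged.

We arrange, by induction on $p$, that $F$ is bounded on the $p$-skeleton and that the $b_i$ of degree at most $p$ are bounded. For $p=0$ there is nothing to do. Let $p\geq1$, and let $\sigma$ range over the $p$-simplices not in $L$.

The maps $F|_{\partial\sigma}$ are null-homotopic and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, each is close to a member of a fixed finite list of such maps. Fill the members of the list by Lipschitz maps, and attach short homotopies. We obtain fillings $F_\sigma$ of the $F|_{\partial\sigma}$ with a common Lipschitz constant.

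If $p_i=p$, the numbers $F^*\omega_i(\sigma)=z_i(\sigma)+b_i(\partial\sigma)$ are bounded. So the differences between $F|_\sigma$ and $F_\sigma$, which are elements of $\pi_p(B)$, have bounded periods. By ($\mathbf{B1}$) they form a finite set. Inserting fixed Lipschitz representatives of these elements into the $F_\sigma$, we see that the maps $F|_\sigma$ are homotopic, relative to their boundaries, to maps with a common Lipschitz constant. Perform these homotopies.

Next, on each $\sigma$, perform a homotopy from $F|_\sigma$ to itself, relative to $\partial\sigma$, which differs from the constant homotopy by an element $\xi_\sigma\in\pi_{p+1}(B)$. This adds the periods of $\xi_\sigma$ to the vector $(b_i(\sigma))_{p_i=p+1}$. By ($\mathbf{B1}$), we can choose $\xi_\sigma$ so as to bring this vector into a fixed bounded set.

Finally, extend these homotopies over the higher simplices. They are constant on the $(p-1)$-skeleton, so they preserve what was achieved before. The induction stops at $p=\dim K$.
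\end{proof}

\section{Slow maps on the telescope}

In this section we introduce the model for the leaves on which bounded curvature yields flatness.

Choose finite symmetric sets $1\in\Sigma_0\subseteq\Sigma_1\subseteq\cdots$ with union $\Gamma$. Let $\Delta_n$ be the simplicial complex of probability measures $a$ on $\Gamma$ such that $\gamma^{-1}\gamma'\in\Sigma_n$ for all $\gamma,\gamma'\in\supp a$. The {\em telescope} is
$$\Tel=\bigcup_{n\geq0}\Delta_n\times[n,\infty).$$
It is a locally finite $\Gamma$-complex, cocompact below each height. It is contractible, because any compact subset can be pushed upward and then contracted linearly.

\begin{defn}
A continuous map $u$ from $\Tel\times X$ to $B$, or to a simplicial complex with the $\ell^1$ metric, is {\bf slow} if there is a $\Lambda$ such that, for all $x$, the map $u(\cdot,\cdot,x)$ is $\Lambda$-Lipschitz on vertical rays and $2^{-s}\Lambda$-Lipschitz on each simplex at height $s$.
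\end{defn}

A slow map to a simplicial complex, followed by a bounded map to $B$, is slow. Indeed, if $\|y-y'\|_1=\varepsilon<2$, the normalization of $\min(y,y')$ lies in the carriers of both $y$ and $y'$, within $\varepsilon$ of each. So bounded maps are globally Lipschitz.

\begin{lem}\label{L:limit}
A slow invariant map $u\colon\Tel\times X\to B$ determines a flat structure on $u^*V$, compatibly with restriction to closed invariant subsets of $X$. If parallel transport for $\theta$ along $\Tel$ is independent of the path, then this flat structure is given by parallel transport.
\end{lem}

\begin{proof}
Let $(a,s),(a',s')\in\Tel$ and $x\in X$. For $h$ large, let $T_h$ be parallel transport along the image of the following path: go up from $(a,s)$ to height $h$, cross linearly to $(a',h)$, and go down to $(a',s')$.

For $h\leq h'\leq h+1$, the maps $T_h$ and $T_{h'}$ differ by the holonomy around a rectangle, which by ($\mathbf{B3}$) is within $C\Lambda^22^{-h}$ of the identity. So $T_h$ converges locally uniformly to a continuous invariant family $T$. For three points, the failure of the cocycle identity for $T_h$ is the holonomy around a triangle at height $h$. This is within $C\Lambda^24^{-h}$ of the identity, so $T$ is a flat structure. The remaining assertions are clear.
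\end{proof}

The following lemma is the only place where towers are used.

\begin{lem}\label{L:Phi}
Suppose the action on $X$ has tower dimension at most $m$. Then there is a slow $\Gamma$-map $\Phi\colon\Tel\times X\to E_{2m+1}$ of the form
$$\Phi=\sum_{n\geq0}\Phi^n,\qquad \Phi^n(a,s,x)=\max(0,1-|s-n|)\,\phi_n(a,x).$$
Here $\phi_n\colon\Delta_n\times X\to E_{2m+1}$ is a $\Gamma$-map that is $C2^{-n}$-Lipschitz on simplices. It uses the colors $0,\dots,m$ if $n$ is even and the remaining colors if $n$ is odd.
\end{lem}

\begin{proof}
It suffices to construct $\phi_n$ with values in $E_m$, since we can then shift the colors for odd $n$. Put $J=2^{n+2}$, and apply Definition \ref{D:tower} to $\Sigma_n^J$. By compactness, finitely many towers $(U_j,H_j)$ suffice. Define $\eta_j\colon\Gamma\to[0,1]$ by
$$\eta_j(t)=\tfrac1J\,\#\{1\leq l\leq J\ :\ \Sigma_n^lt\subseteq H_j\}.$$
It vanishes off $H_j$, and it changes by at most $1/J$ under left multiplication by an element of $\Sigma_n$. Choose continuous $\rho_j\colon X\to[0,1]$, supported in $U_j$, such that the sets $t\{\rho_j=1\}$ with $\eta_j(t)=1$ cover $X$. For a vertex $(c,g)$ of $E_m$, put
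$$w_{c,g}(\gamma,x)=\sum_{j\text{ of color }c}\eta_j(\gamma^{-1}g)\,\rho_j(g^{-1}x).$$

A nonzero term places $\gamma^{-1}x$ in the level $\gamma^{-1}g\,U_j$ of the $j$th tower. So, given $c$, $\gamma$ and $x$, at most one pair $(j,g)$ contributes. It follows that $w_{c,g}(\gamma,x)$ varies by at most $1/J$ as $\gamma$ runs over the vertices of a simplex of $\Delta_n$. Moreover, for each $(\gamma,x)$, some $w_{c,g}(\gamma,x)$ equals $1$. For $a\in\Delta_n$, put
$$\bar w_{c,g}(a,x)=\max\Big(0,\ \sum_\gamma a(\gamma)\,w_{c,g}(\gamma,x)-\tfrac1J\Big).$$
If this is positive, then $w_{c,g}(\gamma,x)>0$ for every $\gamma\in\supp a$. Hence at most one label occurs in each color. Each $\bar w_{c,g}$ is $1/J$-Lipschitz on simplices, and at every point one of them is at least $1-2/J\geq1/2$. Dividing the $\bar w_{c,g}$ by their sum gives $\phi_n$.
\end{proof}

\section{Existence and uniqueness of flat structures}

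Both halves of Theorem \ref{T:2} come from one relative statement, which we now prove.

\begin{prop}\label{P:relative}
Let $X$ be a $\Gamma$-compactum of tower dimension at most $m$, and let $Z\subseteq X$ be closed and invariant. Fix $k\geq2m+1$ with $k>\max p_i$. Let $P$ be a bundle on $X_\Gamma$ with a flat structure $T$ over $Z$. Suppose $P$ has a regular classifying map $f$, adapted to $T$ over $Z$, such that
$$c_i(f)=\delta b_i$$
for equivariant cochains $b_i$ with values in the continuous functions vanishing on $Z$. Then $P$ has a flat structure whose restriction to $Z$ is homotopic to $T$.
\end{prop}

\begin{proof}
Increase $N$ so that ($\mathbf{B1}$) holds for $p\leq(2m+2)(\dim X+1)$. Take $\Phi$ as in Lemma \ref{L:Phi}, and put
$$u_0(a,s,x)=f\big(\Phi(a,s,x),x\big).$$
Over $Z$ this map is slow, and the flat structure of Lemma \ref{L:limit} is the pullback of $T$. We will deform $u_0$ to a map that is slow over all of $X$.

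\medskip\noindent{\em Step 1, the nerve.}
For each $n$, choose a finite open cover $\cU_n$ of $X$ of multiplicity at most $\dim X+1$, with a subordinate partition of unity $(\rho_U)$. The mesh of $\cU_n$ will be specified in Step 2. Choose points $x_U\in U$, with $x_U\in Z$ whenever $U$ meets $Z$.

Take as vertices the symbols $w=(c,g,n,U)$ with $U\in\cU_n$, and let $\Gamma$ act on them through $g$. Put $x_w=gx_U$, and define
$$\nu(a,s,x)=\sum_{w=(c,g,n,U)}\Phi^n_{c,g}(a,s,x)\,\rho_U(g^{-1}x)\cdot w,$$
where $\Phi^n_{c,g}$ is the coordinate of $\Phi^n$ at $(c,g)$. Let $\tilde K$ be the simplicial complex generated by the supports of the points $\nu(a,s,x)$. Then
$$\dim\tilde K<(2m+2)(\dim X+1).$$
The map $\nu\colon\Tel\times X\to\tilde K$ is equivariant. It is slow, however fine the covers are, because $\rho_U(g^{-1}x)$ does not depend on $(a,s)$. The simplicial map $\mu\colon\tilde K\to E_k$, $w\mapsto(c,g)$, satisfies $\mu\nu=\Phi$.

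No simplex of $\tilde K$ has two vertices in one orbit, since each color carries only one label. So an ordering of the orbits of vertices makes $K=\tilde K/\Gamma$ into a $\Delta$-complex. Let $\tilde L$ be the full subcomplex on the vertices with $x_w\in Z$, and let $L=\tilde L/\Gamma$. Then $\nu(\Tel\times Z)\subseteq\tilde L$.

\medskip\noindent{\em Step 2, the choice of the covers.}
The carriers in $E_k$ of the points $\Phi(a,s,x)$ with $n\leq s\leq n+1$ form finitely many orbits, by cocompactness. Let $\Lambda_n$ be a common Lipschitz constant for the maps $f(\cdot,x)$ on these simplices. It does not depend on the covers. Let $\varepsilon_n>0$ be given.

We claim that, if the covers are fine enough, the following holds. Let $n\leq s\leq n+1$, let $\sigma$ be the carrier of $\Phi(a,s,x)$, and let $w$ be in the support of $\nu(a,s,x)$. Then
\begin{equation}\label{E:close}
|f(e,x_w)-f(e,x)|<\varepsilon_n,\qquad
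|b_i(\sigma')(x_w)-b_i(\sigma')(x)|<\varepsilon_n
\end{equation}
for all $e\in\sigma$ and all $(p_i-1)$-faces $\sigma'$ of $\sigma$.

Indeed, by equivariance we may assume that $w$ has label $1$. Then $\sigma$ has a vertex with label $1$, so it belongs to a finite set depending only on $n$. The points $x$ and $x_w$ lie in one member of $\cU_n$ or $\cU_{n+1}$. So (\ref{E:close}) follows from uniform continuity. Each cover is constrained by at most two values of $n$, and the claim follows.

\medskip\noindent{\em Step 3, transfer to the nerve.}
For $y=\sum y_w\,w\in\tilde K$, put
$$F(y)=\ret\Big(\sum_w y_w\,f(\mu y,x_w)\Big).$$
By (\ref{E:close}), this is defined when the $\varepsilon_n$ are small. It is invariant, so it is a map $K\to B$. It is bounded on $L$ by Lemma \ref{L:adapted} ($\mathbf{i}$). Define real cochains on $K$ by
$$b_i^K(\tau)=b_i(\mu_*\tau)(x_{w}),\qquad w\text{ the first vertex of }\tau.$$
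They vanish on $L$.

Let $\tau$ be a $p_i$-simplex of $\tilde K$. Its vertices lie in the support of some $\nu(a,s,x)$, say with $n\leq s\leq n+1$. On $\tau$, the maps $F$ and $f(\mu(\cdot),x)$ are $C(1+\Lambda_n)$-Lipschitz and $C\varepsilon_n$-close. By ($\mathbf{B2}$), the number $F^*\omega_i(\tau)$ is therefore within $C(1+\Lambda_n)^{p_i}\varepsilon_n$ of
$$c_i(f)(\mu_*\tau)(x)=b_i(\mu_*\partial\tau)(x).$$
By (\ref{E:close}), the latter is within $C\varepsilon_n$ of $\delta b_i^K(\tau)$. So, for $\varepsilon_n$ small enough,
$$|F^*\omega_i-\delta b_i^K|\leq1.$$
Lemma \ref{L:compress} now gives a bounded map $F'\colon K\to B$, homotopic to $F$ relative to $L$.

\medskip\noindent{\em Step 4, the flat structure.}
By (\ref{E:close}), the maps $u_0$ and $F\nu$ are uniformly close. Follow the short homotopy from $u_0$ to $F\nu$ by the homotopy from $F\nu$ to $F'\nu$. This gives an invariant map
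$$u\colon\Tel\times X\times[0,1]\to B.$$
It is slow over $X\times\{1\}$, because $F'$ is bounded. It is slow over $Z\times[0,1]$, because $u_0$ and $F\nu$ are slow over $Z$ and the second homotopy is constant there. So Lemma \ref{L:limit} gives $u^*V$ a flat structure over
$$X'=X\times\{1\}\ \cup\ Z\times[0,1],$$
which over $Z\times\{0\}$ is pulled back from $T$.

It remains to return from $\Tel$ to $E$. Since $E$ is free and $\Tel$ is contractible, there is a $\Gamma$-map $\iota\colon E\to\Tel$. Pull $u^*V$ back along $\iota$. At time $0$ we get the pullback of $P$ along $(e,x)\mapsto(\Phi(\iota e,x),x)$. This map is $\Gamma$-homotopic over $X$ to the identity, because $E$ is free and $\Map(X,E)$ is contractible. Along such a homotopy, the pullback of $P$ has over $Z$ the flat structure pulled back from $T$.

Concatenating, we obtain a bundle $\hat P$ on $X_\Gamma\times[0,1]$ that equals $P$ at time $0$. It has a flat structure over $X'$ that equals $T$ over $Z\times\{0\}$. An isomorphism $\hat P\cong P\times[0,1]$ that is the identity at time $0$ now gives the required flat structure and homotopy.
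\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
The vanishing of the leafwise classes is necessary by Lemma \ref{L:adapted}. It is sufficient by Proposition \ref{P:relative} with $Z=\emptyset$.

We next show that any two flat structures $T_0$, $T_1$ on $P$ are homotopic. Choose adapted classifying maps $f_0$, $f_1$, and a regular homotopy $f_t$ between them. View it as a classifying map over $X=S\times[0,1]$, and let $Z=S\times\{0,1\}$. Since $c_i(f_0)=c_i(f_1)=0$, formula (\ref{E:stokes}) gives $c_i(f_t)=\delta\beta_{i,t}$ and $\delta\beta_{i,1}=0$. Hence the cochains
$$b_i(\sigma)(x,t)=\beta_{i,t}(\sigma)(x)-t\,\beta_{i,1}(\sigma)(x)$$
satisfy the hypothesis of Proposition \ref{P:relative}. We obtain a homotopy of flat structures whose two ends are homotopic to $T_0$ and $T_1$. So $T_0$ and $T_1$ are homotopic.

Apply this to the admissible action on $S\times\partial D^j$. It shows that every family of flat structures parameterized by $\partial D^j$ is homotopic to a constant family. So it extends over $D^j$.
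\end{proof}

\section{Homotopy invariance in the source}\label{S:invariance}

We now translate Theorem \ref{T:2} into the language of mapping stacks. Let $\Y=[S/\Gamma]$. We use two results of \cite{No}.

First, since $\Y$ has a locally compact presentation, there is a space $W$ with a parashrinkable morphism $W\to\Map(\Y,\cB G)$ (\cite{No}, Theorem 4.4 and Proposition 2.6). This means that every base extension to a paracompact space has a section, onto which it deformation retracts fiberwise. The homotopy type of the mapping stack is by definition that of $W$.

Second, since $S_\Gamma$ is paracompact, $\Map(S_\Gamma,BG)\to\Map(S_\Gamma,\cB G)$ is representable, and all its base extensions to spaces are weak equivalences (\cite{No}, Corollary 6.5). So
$$W'=W\times_{\Map(S_\Gamma,\cB G)}\Map(S_\Gamma,BG)$$
is a space weakly equivalent to $W$. The {\bf comparison map} is the projection $\kappa\colon W'\to\Map(S_\Gamma,BG)$.

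\begin{proof}[Proof of Theorem \ref{T:1}]
A component of $\Map(S_\Gamma,BG)$ meets the image of $\kappa$ exactly when its bundle has a flat structure. Theorem \ref{T:2} identifies these components.

Now let $j\geq1$. Suppose given $\varphi\colon\partial D^j\to W'$, together with an extension of $\kappa\varphi$ over $D^j$. The extension gives a bundle on $S_\Gamma\times D^j$, which is isomorphic to a product $P\times D^j$. The map $\varphi$ gives this bundle a flat structure over $S\times\partial D^j$. By Theorem \ref{T:2}, the flat structure extends over $S\times D^j$. This defines a morphism $D^j\to\Map(\Y,\cB G)$ compatible with the given data.

By parashrinkability, this morphism lifts to $W$, and over $\partial D^j$ the lift is fiberwise homotopic to the one given by $\varphi$. So the given map on $D^j$ lifts to $W'$, with boundary values homotopic to $\varphi$ over $\Map(S_\Gamma,BG)$. It follows that $\kappa$ is injective on $\pi_0$ and bijective on all higher homotopy groups, at every base point.
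\end{proof}

\begin{cor}
If $G$ is semisimple and $\Gamma$ has cohomological dimension at most $3$, then $\Map([S/\Gamma],\cB G)$ is weakly equivalent to $\Map(S_\Gamma,BG)$ for every admissible action.
\end{cor}

\begin{proof}
All the $p_i$ are at least $4$.
\end{proof}

A continuous cocycle $\Gamma\times S\to G$ is an equivariant structure on the trivial bundle. It gives a bundle on $S_\Gamma$, trivialized over the copy of $S$ lying over a base vertex of $E$.

\begin{cor}
For an admissible action, two continuous cocycles are joined by a path of cocycles whenever their bundles on $S_\Gamma$ are isomorphic relative to $S$. In particular, if $\Z^d$ acts freely on the Cantor set, $d\leq3$, and $G$ is simply connected, then the space of cocycles is path connected.
\end{cor}

\begin{proof}
The isomorphism gives two flat structures on one bundle trivialized over $S$. A homotopy between them is a path of cocycles. In the special case, $S_\Gamma$ is homotopy equivalent relative to $S$ to the $d$-dimensional compactum $(\R^d\times S)/\Z^d$, and $BG$ is $3$-connected.
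\end{proof}

\begin{rem}
Some hypothesis on the action is needed. Take $S=*$, $\Gamma=\Z^2$ and $G=SU(2)$. On homotopy fibers over $BG$, the comparison map goes from the compact variety $\Hom(\Z^2,G)$ to the space of based maps $\T^2\to BG$. The latter is rationally $G\times G\times\Omega G$, so the map is not a weak equivalence. We make no claim about non-compact or disconnected $G$.
\end{rem}

\section{An example: linear foliations and Bott's vanishing theorem}\label{S:tori}

In this section we prove Theorem \ref{T:3}, keeping the notation of the introduction. A {\em $C^\alpha$ action} is an action of $\Z^d$ on a smooth bundle over $\T^q$ by $\alpha$-H\"older bundle maps covering the translations. The inequality in the theorem is equivalent to $j/\alpha<2l-j$.

\begin{lem}\label{L:necessary}
The condition of Theorem \ref{T:3} is necessary, for all $\lambda$ and all $0<\alpha\leq1$.
\end{lem}

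\begin{proof}
The real characteristic classes are spanned by the components $\operatorname{ch}_l$ of the Chern characters of unitary representations. So it is enough to consider a Hermitian vector bundle on $\T^q$ with a unitary $C^\alpha$ action. Embed it smoothly and isometrically in a trivial bundle $\C^N$. Let $A(\gamma,x)$ be the action of $\gamma$ on the fiber at $x$, extended by zero to $\C^N$. It is a product of $O(1+|\gamma|)$ translates of finitely many $C^\alpha$ contractions. So its H\"older seminorm is at most $C(1+|\gamma|)$.

Let $R$ be large. Normalizing the translates of a bump function of radius $R$, we get smooth functions $\chi_\gamma(v)=\chi_0(v-\gamma)$ on $\R^d$ with
$$\sum\chi_\gamma^2=1,\qquad\sum|\nabla\chi_\gamma|^2\leq C/R^2.$$
The map $\xi\mapsto\big(\chi_\gamma(v)A(-\gamma,x)\xi\big)_\gamma$ embeds the fiber at $x$ isometrically in $\ell^2(\Z^d)\otimes\C^N$. The projection $\Pi(v,x)$ onto its image has the blocks
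$$\chi_\gamma(v)\chi_{\gamma'}(v)\,A(\gamma'-\gamma,\,x-\lambda\gamma').$$
It is equivariant for the shift on $\ell^2(\Z^d)$, and its image descends to the given bundle on $M$. Estimating Hilbert--Schmidt norms, we find
$$\|\partial_v\Pi\|\leq C/R,\qquad\|\Pi(v,x)-\Pi(v,x')\|\leq CR\,|x-x'|^\alpha.$$

Mollify $\Pi$ in $x$ at the scale $\varepsilon R^{-1/\alpha}$, where $\varepsilon$ is small and independent of $R$. The result is within $1/8$ of $\Pi$. Let $\Pi'$ be its spectral projection for $[1/2,\infty)$. Then $\Pi'$ is smooth and equivariant, it defines the same bundle on $M$, and
$$\|\partial_v\Pi'\|\leq C/R,\qquad\|\partial_x\Pi'\|\leq CR^{1/\alpha}.$$
The form $\operatorname{tr}\big(\Pi'(d\Pi')^{2l}\big)$ on $M$ represents a fixed nonzero multiple of $\operatorname{ch}_l$. Its component of transverse degree $j$ is $O(R^{\,j/\alpha-(2l-j)})$. The constant representative is its average over the torus, so it obeys the same bound. Let $R\to\infty$.
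\end{proof}

\begin{lem}\label{L:sufficient}
The condition of Theorem \ref{T:3} is sufficient, if $\lambda$ is badly approximable, $0<\alpha<1$ and $\alpha\leq q/d$.
\end{lem}

\begin{proof}
Give $M\times\R$ the metric
$$ds^2+e^{-2s}|dv|^2+e^{2s/\alpha}|dx|^2.$$
It comes from a left invariant metric on a solvable group $\R^{d+q}\rtimes\R$. A constant $2l$-form of transverse degree $j$ has norm proportional to $e^{s(2l-j-j/\alpha)}$. So the hypothesis on the bundle $P$ says exactly that the constant forms $\zeta_i$ representing its characteristic classes are bounded on $M^+=M\times[-1,\infty)$.

The injectivity radius is bounded below on $M^+$. To see this, consider a nonzero lattice vector $(\gamma,\lambda\gamma+p)$, with $p\in\Z^q$. If $|\gamma|>e^s$, then $e^{-s}|\gamma|>1$. If $\gamma=0$, then $e^{s/\alpha}|p|\geq e^{-1/\alpha}$. In the remaining case $s\geq0$, and
$$e^{s/\alpha}|\lambda\gamma+p|\geq c\,e^{s(1/\alpha-d/q)}\geq c.$$

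Fix a small $\varepsilon$ and a maximal $\varepsilon$-separated subset of $M^+$. Let $K$ be the complex of its subsets of diameter at most $4\varepsilon$. It is finite dimensional. Bump functions of radius $2\varepsilon$ give a Lipschitz map $\nu\colon M^+\to K$. Affine interpolation in the coordinates $(v,x,s)$ gives a map $\mu\colon K\to M^+$ that is uniformly Lipschitz on simplices. The composite $\mu\nu$ is close to the identity, hence homotopic to it.

Let $f\colon M^+\to B$ be a smooth map classifying the pullback of $P$, with $N$ large, and write $f^*\omega_i=\zeta_i+d\beta_i$. Lemma \ref{L:compress} applies to $F=f\mu$, with $L=\emptyset$ and $b_i(\tau)=\int_\tau\mu^*\beta_i$. It gives a bounded map $F'$. Then $F'\nu$ is a Lipschitz map classifying the pullback of $P$. Convolve it on the right with a smooth bump function of small support on the solvable group, and apply $\ret$. We obtain a smooth classifying map $u$ on $M\times[0,\infty)$ whose first and second derivatives in a left invariant frame are bounded. So the curvature $\Omega$ of $u^*\theta$ is bounded, and so is its covariant derivative.

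Identify $u^*V$ with $P\times[0,\infty)$ by vertical transport. We get connections $A_s=A_0+a_s$ on $P$, with $\partial_sa_s=\Omega(\partial_s,\cdot)$. Hence
$$|\partial_sa_s(\partial_v)|\leq Ce^{-s},\qquad|a_s(\partial_v)|\leq C,\qquad|a_s(\partial_x)|\leq Ce^{s/\alpha}.$$
Using $\nabla^{A_0}=\nabla^{A_s}-[a_s,\cdot\,]$, we also get, in the fixed flat metric of $M$,
$$\big|\nabla^{A_0}\big(\partial_sa_s(\partial_v)\big)\big|\leq Ce^{s/\alpha-s}.$$
So $a_s(\partial_v)$ converges uniformly as $s\to\infty$. Over a distance $e^{-h/\alpha}$ in $M$, the limit varies by at most
$$Ce^{-h/\alpha}\int_0^he^{s/\alpha-s}\,ds+C\int_h^\infty e^{-s}\,ds\leq Ce^{-h},$$
where we used $\alpha<1$. Thus the leafwise parts of the $A_s$ converge uniformly to a leafwise connection of class $C^\alpha$.

The leafwise curvature of $A_s$ is $O(e^{-2s})$. So the limiting transport along $\R^d\times\{x\}$ is independent of the path. It solves a linear differential equation whose coefficients are $C^\alpha$ in $x$. It therefore defines a $C^\alpha$ action on $P|_{v=0}$, and the bundle on $M$ associated with this action is $P$.
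\end{proof}

Lemmas \ref{L:necessary} and \ref{L:sufficient} prove Theorem \ref{T:3}. We end with its simplest non-abelian case.

\begin{cor}
Let $(\lambda_1,\lambda_2,\lambda_3)$ be badly approximable, for example $(2^{1/4},2^{1/2},2^{3/4})$. Consider triples of continuous maps $A_i\colon\R/\Z\to SU(2)$ satisfying
$$A_i(x+\lambda_j)A_j(x)=A_j(x+\lambda_i)A_i(x),$$
and let $c_2\in\Z$ be the Chern number of the associated bundle on the $4$-torus. Every value of $c_2$ is attained by a triple of class $C^{1/3}$. If the triple is of class $C^\alpha$ with $\alpha>1/3$, then $c_2=0$.
\end{cor}

\begin{proof}
Take $d=3$ and $q=1$. A $4$-form on $M$ has transverse degree $1$, and $1<4\alpha/(1+\alpha)$ exactly when $\alpha>1/3$. Every $SU(2)$-bundle on the circle is trivial, so equivariant bundles are given by such triples. Finally, every integer is the Chern number of an $SU(2)$-bundle on the $4$-torus.
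\end{proof}

\end{document}
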